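\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\AF}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\uno}{\mathbf 1}
\newcommand{\bcC}{\mathscr C}
\newcommand{\bcM}{\mathscr M}
\newcommand{\bcP}{\mathscr P}
\newcommand{\bcS}{\mathscr S}
\newcommand{\Sm}{\mathscr S\!m}
\newcommand{\MSH}{\mathbf{SH}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\iHom}{\underline{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Motivic symmetric powers via free diagrams]
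{Symmetric powers of motivic spaces and spectra via free diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gorchinskiy and Guletski\u\i\ that symmetric powers preserve weak equivalences of motivic spaces and of positively cofibrant motivic symmetric spectra, in the Nisnevich or \'etale topology, and define $\lambda$-structures on the motivic homotopy categories. The unstable and stable cases are handled by one principle: over a fixed scheme and in a fixed simplicial degree, a symmetric power is the colimit of a free diagram of monoidal powers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symmetric group does not act freely on the $n$-th power of a space, so it is not a formal matter that symmetric powers respect weak equivalences. For $CW$-complexes this is classical, and the Dold--Thom theorem depends on it. In $\AF^1$-homotopy theory, Voevodsky \cite{VoevMEM} studied the symmetric powers built from quotients of schemes, while Gorchinskiy and Guletski\u\i\ \cite{GG} studied the categorical quotients $\Sym^n(X)=X^{\wedge n}/\Sigma_n$. They showed that these quotients can be derived, and that the derived functors form a $\lambda$-structure. Roughly, this means that for a cofibre sequence $X\to Y\to Z$ the $n$-th power of $Y$ has a natural filtration whose quotients are products of powers of $X$ and of $Z$. The purpose of this note is to give a short proof of their two main theorems. Both hold for the Nisnevich and for the \'etale topology.

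\begin{quote}
{\sc Theorem A.} {\it Every symmetric power of a weak equivalence of motivic spaces, pointed or not, is a weak equivalence. The resulting left derived functors form a $\lambda$-structure on the unstable motivic homotopy category.}
\end{quote}

\smallskip

\begin{quote}
{\sc Theorem B.} {\it Every symmetric power of a stable weak equivalence of positively cofibrant motivic symmetric spectra is a stable weak equivalence. Symmetric powers have left derived functors on the stable motivic homotopy category. These are canonically isomorphic to the homotopy symmetric powers, and they form a $\lambda$-structure.}
\end{quote}

The proof in \cite{GG} passes through a theory of symmetric powers in abstract model categories. It analyses the push-out product powers $f^{\Box n}$ of a cofibration $f$, equivariantly, under push-outs and transfinite compositions. Theorem A then requires a localization theorem for functors without adjoints and the diagonal of the interval $\AF^1$, and Theorem B requires the construction of a positive stable model structure. The analysis of $f^{\Box n}$ was taken up by White \cite{White} and Pereira \cite{Pereira}, and was shortened and much extended by Pavlov and Scholbach \cite{PS1,PS2}. Smash powers of positive spectra were also studied by Harper \cite{Harper} and, in the motivic setting, by Hornbostel \cite{Hornbostel}.

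Our proof uses no push-out product powers, no localization theorem for symmetric powers, and no positive or equivariant model structure. Accordingly, we neither use nor reprove the abstract results of \cite{GG}. A diagram of sets is called free if it is a disjoint union of representable functors, and the colimit of such a diagram is a homotopy colimit. For simplicial presheaves it is enough to have freeness over each scheme and in each simplicial degree separately, with no compatibility between the bases. Two observations then do the work.

For a space, an element of $\Sym^n(X)$ is a zero-cycle of degree $n$. Any way of writing this cycle as $\sum w_k[x_k]$ maps uniquely to the way in which the points $x_k$ are distinct. This says that $\Sym^n(X)$ is the colimit of a free diagram of powers of $X$, indexed by the partitions of the integer $n$.

For a spectrum, the point is that injections of pointed sets split. Over one scheme and in one simplicial degree the attaching maps of a cell spectrum therefore disappear, and the spectrum is a free module. If its generators lie in positive levels, the formula for its $n$-th power shows that $\Sigma_n$ acts freely. The same splitting reduces the K\"unneth rule to the binomial formula.

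Several of the ingredients are known. The use of free diagrams for symmetric products is due to Dror Farjoun, who expresses an orbit space as a homotopy colimit of fixed point spaces over the orbit category \cite[Chapter 4, Lemma A.3]{DF}. Hoyois \cite[Section 2]{Hoyois} extends the resulting formula to $\infty$-categories, and the first sentence of Theorem A follows readily from his discussion. Our unstable argument is a variant of theirs, in which the subgroups of $\Sigma_n$ and their fixed points are replaced by one explicit bijection. This bijection also covers all the terms of the K\"unneth towers. The comparison of symmetric powers with homotopy symmetric powers in topology is \cite[III.5.1]{EKMM} and \cite[Lemma 15.5]{MMSS}, and the reason why positive generators give free actions goes back to J.~Smith. Computing with motivic spectra section by section and degree by degree occurs in \cite{Hornbostel}. Degree-wise split cofibrations are Voevodsky's termwise coprojections \cite{VoevRad}, which Palacios Baldeon \cite{Palacios} uses to build K\"unneth towers for geometric symmetric powers. The functor $F_1(T)\wedge-$ in Lemma~\ref{replacement} is borrowed from \cite{GG}. The main saving here comes from splitting a whole cell spectrum \emph{before} raising it to a power, so that its powers never have to be followed through the cell attachments.

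The text is arranged as follows. Section~\ref{prelim} lists the standard facts we need and proves the lemma on free diagrams (Lemma~\ref{free}). Sections~\ref{spaces} and~\ref{spectra} establish freeness for spaces (Proposition~\ref{cycles}) and for spectra (Proposition~\ref{freeaction}). Section~\ref{towers} proves the K\"unneth rule (Proposition~\ref{kuenneth}). In Section~\ref{final} we state Theorems A and B precisely and deduce them (Theorems~\ref{A} and~\ref{B}).

\section{Preliminary results}
\label{prelim}

Let $B$ be a Noetherian scheme of finite Krull dimension, and give the category $\Sm/B$ of smooth $B$-schemes of finite type the Nisnevich or the \'etale topology. Let $\bcC$ be the category of simplicial presheaves on $\Sm/B$, with the $\AF^1$-localization of the stalk-wise injective model structure, and let $\bcC_*$ be its pointed version. The objects of these two categories are called spaces, and their cofibrations are the monomorphisms.

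Put $T=S^1\wedge\Gm$. Let $\bcS$ be the category of symmetric $T$-spectra, that is, of modules over the commutative monoid $S(T)=(S^0,T,T^{\wedge2},\dots)$ in symmetric sequences over $\bcC_*$. It carries the stable model structure of \cite{Hovey2}, with homotopy category $\MSH(B)$. Let $F_r:\bcC_*\to\bcS$ be left adjoint to evaluation in level $r$. The cofibrations of $\bcS$ are the retracts of transfinite compositions of push-outs of morphisms $F_r(A)\to F_r(A')$, where $A\to A'$ is a monomorphism and $r\ge0$. Allowing only $r\ge1$ defines the \emph{positive} cofibrations, and hence the positively cofibrant spectra.

The letter $\bcM$ stands for any of $\bcC$, $\bcC_*$ and $\bcS$. We write $\wedge$, $\vee$, $\uno$ and $\emptyset$ for its monoidal product, coproduct, unit and initial object. In $\bcC$, the product $\wedge$ is the Cartesian one. A \emph{cofibre sequence} in $\bcM$ is a cofibration $f:X\to Y$ between cofibrant objects, followed by the quotient morphism $Y\to Z=Y/X$. By the gluing lemma \cite[Lemma 5.2.6]{Hovey1}, a morphism of cofibre sequences which is a weak equivalence on $X$ and $Y$ is one on $Z$.

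We take the following foundational facts for granted. For (F1) and (F2) see \cite{MV}, \cite{Jardine}, \cite[Sections 7 and 8]{Hovey2} and \cite[Chapter 7]{Hovey1}. Fact (F3) holds in every simplicial model category \cite[Theorems 18.5.2 and 18.5.3]{Hirsch}.

\begin{itemize}
\item[(F1)] The category $\bcM$ is a simplicial, closed symmetric monoidal model category with cofibrant unit. In particular, a finite $\wedge$-product of weak equivalences between cofibrant objects is again a weak equivalence between cofibrant objects. Section-wise weak equivalences of spaces and level-wise weak equivalences of spectra are weak equivalences.

\item[(F2)] Trivial fibrations in $\bcS$ are level-wise weak equivalences. There are natural isomorphisms $F_r(A)\wedge F_s(A')\cong F_{r+s}(A\wedge A')$, and the morphism $\zeta:F_1(T)\to\uno$ adjoint to $\id_T$ is a weak equivalence. The category $\MSH(B)$ is triangulated, with distinguished triangles given by cofibre sequences.

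\item[(F3)] The Bousfield--Kan homotopy colimit of a diagram of cofibrant objects is cofibrant. An object-wise weak equivalence of such diagrams induces a weak equivalence of homotopy colimits.
\end{itemize}

The monoidality in (F1) has the same proof in both topologies. Products preserve stalk-wise weak equivalences. An injectively fibrant $W$ is $\AF^1$-local exactly when $W\to\iHom(\AF^1,W)$ is a stalk-wise weak equivalence. This condition passes from $W$ to $\iHom(A,W)$, so $A\times-$ preserves $\AF^1$-weak equivalences.

Let $p=(U,k)$ consist of a scheme $U\in\Sm/B$ and a simplicial degree $k$. The \emph{value} of a space $X$ at $p$ is the set, or pointed set, $X(p)=X(U)_k$. The value of a spectrum $X$ is the sequence $X(p)=(X_m(p))_{m\ge0}$, regarded as a module over $S(T(p))$ in symmetric sequences of pointed sets. Colimits, images and products of presheaves are computed value by value, and the product of spectra and the functors $F_r$ are built from colimits and products of spaces. Hence \emph{the functor $X\mapsto X(p)$ is symmetric monoidal, and it commutes with colimits, images and the functors $F_r$}. In particular, it commutes with $\Sym^n$.

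Let $J$ be a small category. A functor from $J$ to sets is \emph{free} if it is a disjoint union of functors $\Hom_J(j,-)$. A functor to pointed sets is free if it arises from a free functor to sets by adding a base point. We call a diagram $D:J\to\bcM$ free if $D(p)$ is free for every $p$, and in every level when $\bcM=\bcS$. If $J$ is a group, this means that the group acts freely on all values, away from the base point if there is one.

\begin{lemma}
\label{free}
If $D:J\to\bcM$ is free, then $\hocolim D\to\colim D$ is a weak equivalence. Consequently, an object-wise weak equivalence between free diagrams of cofibrant objects induces a weak equivalence of colimits.
\end{lemma}

\begin{proof}
Fix a scheme $U$, and a level if $\bcM=\bcS$. The sections of $\hocolim D$ over $U$ form the diagonal of the bisimplicial set
$$
(q,k)\longmapsto\bigvee_{j_0\to\dots\to j_q}D(j_0)(U)_k\;.
$$
A map of bisimplicial sets which is a weak equivalence for each fixed $k$ is a weak equivalence on diagonals \cite[Section IV.1]{GJ}. So it suffices to show that, for fixed $k$, the displayed simplicial set maps by a weak equivalence to the discrete set $\colim D(U)_k$. Both sides commute with disjoint unions and with adding a base point, so we may assume that $D(U)_k=\Hom_J(j,-)$. The colimit is then a point. The simplicial set is the nerve of the category $j\downarrow J$, which has an initial object, so it is contractible. The second assertion follows from the first and (F3).
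\end{proof}

Finally, for a cofibration $f:X\to Y$ in $\bcM$ and $0\le i\le n$, we put
$$
L^n_i(f)={\rm image}\bigl(X^{\wedge(n-i)}\wedge Y^{\wedge i}\lra\Sym^n(Y)\bigr)\;.
$$
These subobjects form a filtration $L^n_0(f)\subset\dots\subset L^n_n(f)=\Sym^n(Y)$, which is functorial in $f$.

\section{Symmetric powers of motivic spaces}
\label{spaces}

In this section we write each $L^n_i(f)$ as the colimit of a free diagram of products. This gives the homotopy invariance of symmetric powers and of their filtrations at the same time.

Let $\bcP^n_i$ be the following category, or rather a skeleton of it. An object is a finite set $K$ with positive integer weights $w(k)$ of total sum $n$, and with a subset $K^\circ\subset K$ of total weight at least $n-i$. A morphism $\varphi:K\to K'$ is a map such that $\varphi(K^\circ)\subset (K')^\circ$ and the weight of each point of $K'$ is the total weight of its fibre. Such a map is surjective. For $i=0$ we have $K^\circ=K$, and the objects are just the partitions of the integer $n$.

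For a monomorphism of spaces $f:X\to Y$, define a diagram on $(\bcP^n_i)^{\rm op}$ by
$$
D_f(K)=X^{\wedge K^\circ}\wedge Y^{\wedge(K\smallsetminus K^\circ)}\;.
$$
Its elements at $p$ are the maps $y:K\to Y(p)$ with $y(K^\circ)\subset X(p)$, and $\varphi$ acts by $y\mapsto y\circ\varphi$. In the pointed case, all maps $y$ which meet the base point are identified with the base point.

\begin{proposition}
\label{cycles}
The diagram $D_f$ is free, and $\colim D_f\cong L^n_i(f)$ naturally in $f$.
\end{proposition}

\begin{proof}
Consider first the unpointed case. The set $\Sym^n(Y)(p)$ consists of the effective zero-cycles of degree $n$ on the set $Y(p)$. Its subset $L^n_i(f)(p)$ consists of the cycles having degree at least $n-i$ on $X(p)$. Thus
$$
y\longmapsto\sum_{k\in K}w(k)\,[y(k)]
$$
defines a morphism $\colim D_f\to L^n_i(f)$, natural in $f$.

For $c\in L^n_i(f)(p)$, let $K_c$ be the support of $c$, weighted by the multiplicities, with $K_c^\circ=K_c\cap X(p)$. An element $y\in D_f(K)(p)$ with cycle $c$ is the same thing as a morphism $K\to K_c$. Therefore
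$$
D_f(K)(p)=\coprod_{c\in L^n_i(f)(p)}\Hom_{\bcP^n_i}(K,K_c)\;,
$$
naturally in $K$. This proves both assertions, because the colimit of a representable functor is a point.

In the pointed case, $y\circ\varphi$ meets the base point if and only if $y$ does, since $\varphi$ is surjective. So $D_f(p)$ and $L^n_i(f)(p)$ arise by adding a base point to their unpointed counterparts for the inclusion $X(p)\smallsetminus\{*\}\subset Y(p)\smallsetminus\{*\}$, and the same bijection applies.
\end{proof}

\begin{corollary}
\label{unstable}
In $\bcC$ and in $\bcC_*$, a term-wise weak equivalence $f\to f'$ between monomorphisms induces weak equivalences $L^n_i(f)\to L^n_i(f')$. In particular, $\Sym^n$ preserves weak equivalences.
\end{corollary}

\begin{proof}
By (F1), $D_f\to D_{f'}$ is an object-wise weak equivalence, so Lemma~\ref{free} and Proposition~\ref{cycles} apply. For the last assertion, note that $\Sym^n(X)=L^n_0(\id_X)$.
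\end{proof}

\section{Symmetric powers of motivic spectra}
\label{spectra}

For spectra the indexing category is the group $\Sigma_n$ itself. The main result of this section is Proposition~\ref{freeaction}, and it rests on the splitting lemma below.

Fix $p$ and put $t=T(p)$. We write $\otimes$ for the product of symmetric sequences of pointed sets, so that $S(t)\otimes V$ is the free $S(t)$-module on a symmetric sequence $V$.

\begin{lemma}
\label{split}
{\rm (a)} If $f:X\to Y$ is a cofibration in $\bcS$, then $f(p)$ is the inclusion of a wedge summand: $Y(p)=X(p)\vee C$ as $S(t)$-modules.

{\rm (b)} If $Y$ is positively cofibrant, then $Y(p)$ is a retract of a free module $S(t)\otimes V$ with $V_0=*$.
\end{lemma}

\begin{proof}
For a monomorphism $A\to A'$ of pointed spaces we have $A'(p)=A(p)\vee(A'/A)(p)$. Hence the effect at $p$ of a push-out along $F_r(A)\to F_r(A')$ is to add the wedge summand $F_r((A'/A)(p))$, whatever the attaching map is. This summand is the free module on a symmetric sequence concentrated in level $r$. For a transfinite composition $X\to Y'$ of such push-outs we therefore get
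$$
Y'(p)=X(p)\vee(S(t)\otimes V)\;,
$$
where $V_0=*$ if only levels $r\ge1$ occur.

By the small object argument and the retract argument, the target $Y$ of any cofibration is a retract, under $X$, of such a $Y'$, with $r\ge1$ if the cofibration is positive. Taking $X=*$ gives (b). In general $Y(p)$ is a submodule of $Y'(p)$ containing $X(p)$, which gives (a) with $C=Y(p)\cap(S(t)\otimes V)$.
\end{proof}

The splitting is not natural in $p$. We shall use it only to check properties which can be tested at each $p$ separately.

\begin{proposition}
\label{freeaction}
If $X$ is positively cofibrant, then $X^{\wedge n}$ is a free $\Sigma_n$-diagram.
\end{proposition}

\begin{proof}
An equivariant retract of a free pointed $\Sigma_n$-set is free. By Lemma~\ref{split}(b), we may thus replace $X(p)$ by $S(t)\otimes V$ with $V_0=*$. The free module functor is symmetric monoidal, so the $n$-th power of this module is $S(t)\otimes V^{\otimes n}$. Regard symmetric sequences as functors on finite sets and bijections. Then, by the definition of $\otimes$,
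$$
(S(t)\otimes V^{\otimes n})_m=
\bigvee_{E_0\sqcup E_1\sqcup\dots\sqcup E_n=\{1,\dots,m\}}
t^{\wedge E_0}\wedge V_{E_1}\wedge\dots\wedge V_{E_n}\;,
$$
and $\Sigma_n$ permutes the summands by permuting $E_1,\dots,E_n$. In a summand other than $*$, these $n$ sets are non-empty and disjoint, hence distinct. So every permutation other than the identity carries that summand to a different one.
\end{proof}

For cofibrant $X$, the \emph{homotopy symmetric power} is the Borel construction
$$
\Sym^n_h(X)=\hocolim_{\Sigma_n}X^{\wedge n}=\bigl((E\Sigma_n)_+\wedge X^{\wedge n}\bigr)/\Sigma_n\;.
$$
By (F1) and (F3), it is cofibrant and preserves weak equivalences between cofibrant spectra, so it defines an endofunctor of $\MSH(B)$. Let $\theta:\Sym^n_h(X)\to\Sym^n(X)$ be the canonical morphism.

\begin{corollary}
\label{stable}
Let $X$ and $Z$ be positively cofibrant spectra.
\begin{itemize}
\item[(a)] The morphism $\theta:\Sym^n_h(X)\to\Sym^n(X)$ is a weak equivalence.
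\item[(b)] If $X\to Z$ is a weak equivalence, then so is $\Sym^n(X)\to\Sym^n(Z)$.
\item[(c)] The canonical morphism from the derived product $\Sym^a(X)\wedge^L\Sym^b(Z)$ to $\Sym^a(X)\wedge\Sym^b(Z)$ is an isomorphism in $\MSH(B)$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{freeaction}, Lemma~\ref{free} and (F1). By (a), $\theta$ is a cofibrant replacement, so the morphism in (c) is represented by $\theta\wedge\theta$. As $E(\Sigma_a\times\Sigma_b)=E\Sigma_a\times E\Sigma_b$, this is the morphism from the homotopy colimit to the colimit of the $(\Sigma_a\times\Sigma_b)$-diagram $X^{\wedge a}\wedge Z^{\wedge b}$. That diagram is an equivariant retract of $(X\vee Z)^{\wedge(a+b)}$, so it is free by Proposition~\ref{freeaction}, and Lemma~\ref{free} applies again.
\end{proof}

Two routine lemmas will allow us to pass to the homotopy category.

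\begin{lemma}
\label{replacement}
The functor $P=F_1(T)\wedge-$ preserves colimits and takes cofibrations to positive cofibrations. For cofibrant $X$, the natural morphism $\zeta\wedge\id:PX\to X$ is a weak equivalence.
\end{lemma}

\begin{proof}
The functor $P$ is a left adjoint, and $PF_r(A)\cong F_{r+1}(T\wedge A)$. This gives the first assertion. The second follows from (F1) and (F2).
\end{proof}

\begin{lemma}
\label{mono}
A level-wise monomorphism of spectra $A\to A'$ gives a natural distinguished triangle $A\to A'\to A'/A\to A[1]$ in $\MSH(B)$.
\end{lemma}

\begin{proof}
Functorial factorization gives a cofibration $\tilde A\to\tilde A'$ of cofibrant spectra which maps to $A\to A'$ by trivial fibrations, hence by level-wise weak equivalences. It is a level-wise monomorphism by Lemma~\ref{split}(a). The gluing lemma in $\bcC_*$ now shows that $\tilde A'/\tilde A\to A'/A$ is a level-wise weak equivalence.
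\end{proof}

\section{K\"unneth towers}
\label{towers}

Here we compute the quotients of the filtration $L^n_i(f)$, for spaces and spectra at once.

\begin{proposition}
\label{kuenneth}
Let $f:X\to Y$ be a cofibration in $\bcC_*$ or $\bcS$, and let $Z=Y/X$. There are isomorphisms, natural in $f$,
$$
L^n_0(f)\cong\Sym^n(X)\;,\qquad
L^n_i(f)/L^n_{i-1}(f)\cong\Sym^{n-i}(X)\wedge\Sym^i(Z)\quad(1\le i\le n)\;.
$$
The same holds in $\bcC$, where $Z$ is a pointed space and the last product means $\Sym^{n-i}(X)_+\wedge\Sym^i(Z)$, formed in $\bcC_*$.
\end{proposition}

\begin{proof}
The unpointed case follows from the pointed one applied to $f_+:X_+\to Y_+$. In the other two cases consider the natural morphisms
$$
L^n_i(f)/L^n_{i-1}(f)\stackrel{\alpha}{\longleftarrow}
X^{\wedge(n-i)}\wedge Y^{\wedge i}
\stackrel{\beta}{\lra}\Sym^{n-i}(X)\wedge\Sym^i(Z)\;.
$$
It suffices to show that $\Sym^n(f)$ is injective, and that $\alpha$ and $\beta$ are surjective and have the same fibres. This can be checked at each $p$, so we pass to values and omit $p$ from the notation.

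Now $Y=X\vee C$, and $C$ maps isomorphically onto $Z$. This is clear for pointed sets, and for spectra it is Lemma~\ref{split}(a). Since $\wedge$ commutes with colimits in each variable, we have the binomial formula
$$
\Sym^n(Y)=\bigvee_{j=0}^n\Sym^{n-j}(X)\wedge\Sym^j(C)\;,
$$
and $\Sym^n(f)$ is the inclusion of the term $j=0$. Expand $X^{\wedge(n-i)}\wedge(X\vee C)^{\wedge i}$ as a wedge of $2^i$ summands. A summand with $j$ factors $C$ maps onto the $j$-th term of the binomial formula, by the quotient map for $\Sigma_{n-j}\times\Sigma_j$. Hence $L^n_i(f)$ is the wedge of the terms with $j\le i$. It follows that both $\alpha$ and $\beta$ collapse the summands with $j<i$, and that on the remaining summand $X^{\wedge(n-i)}\wedge C^{\wedge i}$ both are the quotient map for $\Sigma_{n-i}\times\Sigma_i$.
\end{proof}

\begin{remark}
These are the towers of \cite{GG}. There the $i$-th term is the quotient by $\Sigma_n$ of the colimit of the $n$-fold products of $X$ and $Y$ having at most $i$ factors $Y$. At $p$, this colimit is the wedge of the summands of $(X\vee C)^{\wedge n}$ having at most $i$ factors $C$. So its quotient maps isomorphically onto $L^n_i(f)$.
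\end{remark}

\section{The proof of Theorems A and B}
\label{final}

We first spell out the notion of a $\lambda$-structure on a homotopy category, which is introduced in \cite{GG} by analogy with the corresponding notion for model categories. Two composable morphisms in $Ho(\bcM)$ form a cofibre sequence if, up to isomorphism, they come from one in $\bcM$. The \emph{homotopy category of cofibre sequences} is obtained from the category of cofibre sequences in $\bcM$ by inverting the term-wise weak equivalences.

A \emph{$\lambda$-structure} on $Ho(\bcM)$ consists of endofunctors $\Lambda^n$, $n\ge0$, with the following properties and additional data.
\begin{itemize}
\item[(i)] One has $\Lambda^0\cong\uno$, $\Lambda^1\cong\Id$, and $\Lambda^n(\emptyset)\cong\emptyset$ for $n\ge1$.
\item[(ii)] For each cofibre sequence $X\stackrel{f}{\to}Y\to Z$, the morphism $\Lambda^n(f)$ is factored into a \emph{K\"unneth tower}
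$$
\Lambda^n(X)=L^n_0\to L^n_1\to\dots\to L^n_n=\Lambda^n(Y)\;,
$$
whose steps fit into cofibre sequences
$$
L^n_{i-1}\lra L^n_i\lra\Lambda^{n-i}(X)\wedge^L\Lambda^i(Z)\;.
$$
\item[(iii)] The data in (ii) are functorial on the homotopy category of cofibre sequences.
\end{itemize}
As quotients are always pointed, for $\bcM=\bcC$ the product in (ii) is read as in Proposition~\ref{kuenneth}.

\begin{theorem}
\label{A}
Let $\bcM$ be $\bcC$ or $\bcC_*$, with the Nisnevich or \'etale topology. The functors $\Sym^n$ preserve all weak equivalences in $\bcM$. Their left derived functors $L\Sym^n$ exist and form a $\lambda$-structure on $Ho(\bcM)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{unstable}, $\Sym^n$ preserves weak equivalences. It therefore descends to $Ho(\bcM)$, and the descended functor is its left derived functor. Condition (i) is clear. For (ii) take $L^n_i=L^n_i(f)$. All spaces are cofibrant and all inclusions are cofibrations, so Proposition~\ref{kuenneth} gives the required cofibre sequences already in $\bcM$, and the products in them are derived products. They are functorial in $f$, and by Corollary~\ref{unstable} and the gluing lemma they respect term-wise weak equivalences. This proves (iii).
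\end{proof}

\begin{theorem}
\label{B}
For the Nisnevich or \'etale topology, the functors $\Sym^n$ preserve stable weak equivalences between positively cofibrant objects of $\bcS$. Their left derived functors $L\Sym^n$ exist, are canonically isomorphic to the functors $\Sym^n_h$, and form a $\lambda$-structure on $\MSH(B)$.
\end{theorem}

\begin{proof}
The first assertion is Corollary~\ref{stable}(b). Let $Q$ be a cofibrant replacement functor in $\bcS$. By Lemma~\ref{replacement}, $PQ\to\Id$ is a natural weak equivalence, and the values of $PQ$ are positively cofibrant. Recall the usual construction of derived functors \cite[Theorem 2.2.8]{Riehl}: if $Q'\to\Id$ is a natural weak equivalence, and a functor $F$ preserves weak equivalences on a full subcategory containing the image of $Q'$, then $FQ'$ is a left derived functor of $F$. Thus $L\Sym^n(X)=\Sym^n(PQX)$. It agrees with $\Sym^n(X)$ when $X$ is positively cofibrant, and it satisfies (i). By Corollary~\ref{stable}(a), we have natural weak equivalences
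$$
\Sym^n(PQX)\stackrel{\theta}{\longleftarrow}\Sym^n_h(PQX)\lra\Sym^n_h(QX)\;,
$$
which identify $L\Sym^n$ with the homotopy symmetric power.

Let $X\stackrel{f}{\to}Y\to Z$ be a cofibre sequence. By Lemma~\ref{replacement}, it is naturally weakly equivalent to the cofibre sequence $PX\to PY\to PZ$ of positively cofibrant spectra. Put $L^n_i=L^n_i(Pf)$. Proposition~\ref{kuenneth} and Lemma~\ref{mono} give natural distinguished triangles
$$
L^n_{i-1}\lra L^n_i\lra\Sym^{n-i}(PX)\wedge\Sym^i(PZ)\lra L^n_{i-1}[1]\;.
$$
By Corollary~\ref{stable}(c), the third term is $L\Sym^{n-i}(X)\wedge^LL\Sym^i(Z)$. The ends of the tower are $L\Sym^n(X)$ and $L\Sym^n(Y)$, so (ii) holds. A term-wise weak equivalence of cofibre sequences induces isomorphisms in $\MSH(B)$ on $L^n_0$ and on the third terms of these triangles. By induction on $i$, it induces isomorphisms on all $L^n_i$. This proves (iii).
\end{proof}

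\begin{remark}
Condition (iii) gives every morphism of $Ho(\bcM)$ a K\"unneth tower, unique up to isomorphism, and extends every commutative square in $Ho(\bcM)$ to a morphism of towers. Indeed, represent the source and target of the square by cofibrations $f:X\to Y$ and $f':X'\to Y'$ between fibrant and cofibrant objects, and the other two sides by morphisms $a:X\to X'$ and $b:Y\to Y'$ in $\bcM$. By homotopy extension, $b$ can be changed within its homotopy class so that $bf=f'a$. This lifts the square to a morphism of cofibre sequences, which is a term-wise weak equivalence if $a$ and $b$ are invertible in $Ho(\bcM)$.

As with cones, the morphism of towers depends on the lift, both here and in \cite{GG}. In fact, for the inclusion $g:S^0\to\Delta[1]$ in $\bcC_*$, the mapping cone $(X\wedge\Delta[1])\cup(Y\wedge S^0)$ of $f$ is a natural wedge summand of $L^2_1(f\vee g)$. This is why functoriality is formulated as in (iii).
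\end{remark}

\end{document}
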